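\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\disc}{\mathsf{disc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Online Vector Balancing by an Involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of signing $T$ vectors from $[-1,1]^n$ as they arrive, so that all signed prefix sums have small $\ell_\infty$-norm. Bansal, Jiang, Singla, and Sinha proved that $O(n^2\log(nT))$ is achievable with high probability when the vectors are i.i.d.\ from an arbitrary distribution. Later proofs give better bounds through subgaussian estimates or couplings of random walks.

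\medskip
We give a proof of three short paragraphs that needs neither. The algorithm places about $\log T$ random tokens in a cube and adds each vector, with the token's sign, to the first token that has room for it. This update is its own inverse, so the tokens remain independent and uniform. The resulting bound is $2n\lceil\log_2(T/\delta)\rceil$ with probability $1-\delta$, for every input sequence fixed in advance. The same authors' upper bounds for online interval discrepancy and Tusn\'ady's problem follow directly, with no change of basis.
\end{abstract}

\section{Introduction}

In online vector balancing, an algorithm is shown vectors $v_1,\ldots,v_T\in[-1,1]^n$ in order, and has to commit to a sign $\eps_t\in\{\pm1\}$ for $v_t$ before it sees $v_{t+1}$. Writing $S_t=\eps_1v_1+\cdots+\eps_tv_t$, its \emph{discrepancy} is $\max_{t\le T}\|S_t\|_\infty$. Independent random signs give a discrepancy that grows like $T^{1/2}$, and the aim is to replace this by a logarithm.

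\paragraph{Offline setting.}
If the whole sequence is known, the dependence on $T$ can be removed: B\'ar\'any and Grinberg~\cite{BG81} showed that discrepancy $2n$ is always possible.

\paragraph{Online setting.}
The online question goes back to Spencer~\cite{Spe77}. For $n\ge2$, an adversary who watches the signs can force $\Omega(T^{1/2})$ by playing vectors orthogonal to the current sum. One therefore assumes either that the vectors are i.i.d.\ or, more generally, that the adversary is \emph{oblivious}, meaning that the sequence does not depend on the random choices of the algorithm.

\paragraph{Previous work and challenges.}
Bansal and Spencer~\cite{BS20} treated uniformly random vectors in $\{\pm1\}^n$. Bansal, Jiang, Singla, and Sinha~\cite[Theorem 1.4]{BJSS20} then obtained $O(n^2(\log T+\log n))$ for every distribution on $[-1,1]^n$. They pass to an eigenbasis of the covariance matrix, prove an anti-concentration inequality for uncorrelated variables, and use it to control the drift of a hyperbolic cosine potential.

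Shorter and stronger arguments have since been found. They are stated for an oblivious adversary and vectors with $\|v_t\|_2\le1$. The self-balancing walk of Alweiss, Liu, and Sawhney~\cite{ALS21} achieves $O(\log(nT))$ by biasing $\eps_t$ in proportion to $\ip{S_{t-1}}{v_t}$. Its analysis shows inductively that a truncated version of $S_t$ is subgaussian, and then uses tail bounds both to control the discrepancy and to show that the biases define probabilities. Liu, Sah, and Sawhney~\cite{LSS22} recovered this bound from a walk with steps $0,\pm1$, built from theta series, that preserves Gaussian measure. Kulkarni, Reis, and Rothvoss~\cite{KRR24} reached the optimal $O(\sqrt{\log T})$. Aden-Ali~\cite{AA26} did so in linear time, using three Gaussian Metropolis walks and a coupling lemma that makes their steps add up to $\pm1$. Altschuler and Tikhomirov~\cite{AT26} applied that coupling to compactly supported walks to get sharp bounds for sparse vectors.

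To our knowledge, \cite{ALS21} and \cite{AA26} are the simplest existing routes to the theorem of \cite{BJSS20}. Our purpose is to give a simpler one. We do not improve the best known bounds.

\subsection{Our Discrepancy Bounds}

\begin{theorem}[Vector balancing]\label{thm:main}
Let $s>0$ and $0<\delta<1$. There is a randomized online algorithm such that, for every fixed sequence $v_1,\ldots,v_T\in\R^n$ with $\|v_t\|_1\le s$, with probability at least $1-\delta$,
\[
\max_{t\le T}\|S_t\|_\infty\ \le\ 2s\,\lceil\log(T/\delta)\rceil .
\]
\end{theorem}

This contains the main theorem of \cite{BJSS20}, with a factor $n$ to spare.

\begin{corollary}[Arbitrary distributions]\label{cor:iid}
Let $v_1,\ldots,v_T$ be i.i.d.\ from any distribution $\mathsf p$ on $[-1,1]^n$. There is an online algorithm whose discrepancy is $O(n(\log T+\log n))$ with high probability.\footnote{As in \cite{BJSS20}, this means failure probability at most $(nT)^{-c}$, or $T^{-c}$ in the geometric problems, for any prescribed constant $c\ge1$. The constant in the bound depends on $c$, and we take $T\ge2$.} It can be taken either randomized and independent of $\mathsf p$, or deterministic and dependent on $\mathsf p$.
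\end{corollary}

\paragraph{Geometric discrepancy.}
Now let $z_1,\ldots,z_T$ be independent uniform points of $[0,1]^d$, to be signed online. For $A\subseteq[0,1]^d$ put $\disc(A)=\max_{t\le T}|\sum_{u\le t}\eps_u\ind_A(z_u)|$. A \emph{slab} is a set $\{z:z(i)\in I\}$ with $i\in[d]$ and $I$ an interval, and a \emph{box} is a product of $d$ intervals. The next two statements are Theorems 1.1--1.3 of \cite{BJSS20}.

\begin{theorem}[Interval discrepancy]\label{thm:interval}
Some online algorithm achieves $\disc(A)=O(d\log^3T)$ for all slabs $A$ simultaneously, with high probability. If $T\ge\max\{16,2d\}$, every online algorithm has $\disc(A)=\Omega(\sqrt{d\log(T/d)})$ for some slab $A$, with probability at least $3/4$.
\end{theorem}

\begin{theorem}[Tusn\'ady's problem]\label{thm:tusnady}
Some online algorithm achieves $\disc(A)=O_d(\log^{2d+1}T)$ for all boxes $A$ simultaneously, with high probability. If $T\ge\max\{16,2^d\}$, every online algorithm has $\disc(A)=\Omega_d(\log^{d/2}T)$ for some box $A$, with probability at least $3/4$.
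\end{theorem}

Both upper bounds come from applying Theorem~\ref{thm:main} to dyadic sets, the reduction also used in \cite{ALS21}. For the lower bounds we have nothing new, and we include the argument of \cite{BJSS20} in compact form.

\paragraph{Euclidean vectors.}
None of the above needs any calculus. With one integral estimate, the same algorithm also recovers the main bound of \cite{ALS21}.

\begin{theorem}[Euclidean vectors]\label{thm:l2}
If the hypothesis of Theorem~\ref{thm:main} is replaced by $\|v_t\|_2\le1$, its conclusion holds with the bound $2\pi\lceil\log(T/\delta)\rceil$.
\end{theorem}

\subsection{Our Framework}

We write $S_t$ as the total displacement of a few points that never leave a fixed cube. The discrepancy is then bounded automatically, and it only remains to show that some point is always able to move. We do this by observing that each update is a volume-preserving involution. The proof has no potential function, moment estimate, tail inequality, or coupling, and the algorithm is deterministic once its initial state is drawn.

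The closest earlier work is the following. Smirnov and Vershynin~\cite{SV25,SV26} keep a random walk inside a cube by \emph{discarding} some steps, at a rate governed by the $\ell_1$-norms of the steps in \cite{SV25} and by their $\ell_2$-norms in \cite{SV26}. Each of our points behaves much like one such walk, and the density used for Theorem~\ref{thm:l2} is theirs. Starting from a stationary distribution, and passing skipped vectors on to further copies of a walk, are both ideas found in \cite{LSS22}. One could also obtain our bounds, up to constants, by combining these works and conditioning on one walk after another. For the special vectors $e_a-e_b$ that encode edge orientation, a random labeling argument of Kalai (see the account in \cite{KRR24}) gives $O(\log T)$, and we regard our algorithm as an extension of it to arbitrary vectors. Writing a Metropolis step as an involution is a standard device in Monte Carlo sampling~\cite{Tie98}.

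What we add is the observation that uniform measure and a single involution, acting on all the points at once, already give a complete signing and the whole theorem.

\subsubsection*{Paper Organization}
After a brief overview in \S\ref{sec:overview}, we prove the key lemma in \S\ref{sec:key}. Theorem~\ref{thm:main} and Corollary~\ref{cor:iid} follow in \S\ref{sec:cube}, and a reader interested only in the main theorem can stop there. Theorem~\ref{thm:l2} is proved in \S\ref{sec:l2} and the geometric results in \S\ref{sec:geom}. We end with a question in \S\ref{sec:open}.

\section{Proof Overview}\label{sec:overview}

A uniform point of a cube of side $2n$ can be shifted by a given $v\in[-1,1]^n$ without leaving the cube at least half the time. Among $k$ independent uniform points, therefore, some point has room for $v$ except with probability $2^{-k}$. This handles the first vector. The danger is that after many moves the points may crowd near the boundary or become correlated.

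To prevent this, we give each point a sign that says whether it will next try $+v$ or $-v$, and we flip the sign whenever the point moves. If the same vector arrived twice in a row, the second move would undo the first. So the update permutes the possible states, and a uniformly random state stays uniformly random. Every vector thus meets the same distribution of points as the first one did.

\subsection*{Notation}
Logarithms are to base two, $[k]=\{1,\ldots,k\}$, and $v(i)$ is the $i$th coordinate of $v$. We write $K-K=\{x-y:x,y\in K\}$.

\section{Online Discrepancy under Small Shifts}\label{sec:key}

Let $K\subseteq\R^n$ be a Borel set of finite positive volume. Call $v\in\R^n$ \emph{small for $K$} if, for $x$ uniform in $K$ and for each $\sigma\in\{\pm1\}$, we have $\Pb[x+\sigma v\notin K]\le1/2$.

\begin{lemma}[Bounded discrepancy]\label{lem:key}
For each integer $k\ge1$ there is an online algorithm, depending only on $K$ and $k$, with the following property. For every fixed sequence $v_1,\ldots,v_T$ of vectors that are small for $K$, with probability at least $1-T2^{-k}$, every $S_t$ is a sum of $k$ elements of $K-K$.
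\end{lemma}

\begin{proof}
A \emph{token} is a pair $(x,\sigma)\in K\times\{\pm1\}$, consisting of a position and a sign. It \emph{accepts} $v$ if $x+\sigma v\in K$.

\paragraph{Algorithm.}
The state is a list of $k$ tokens, drawn uniformly from $\Omega=(K\times\{\pm1\})^k$ at the start. When $v=v_t$ arrives, take the first token $(x,\sigma)$ in the list that accepts $v$, output $\eps_t=\sigma$, and replace
\[
(x,\sigma)\ \longmapsto\ (x+\sigma v,\,-\sigma).
\]
If no token accepts, the step \emph{fails}: output $+1$ and leave the state alone. Let $F_v:\Omega\to\Omega$ denote this update.

\paragraph{The State Stays Uniform.}
The new token accepts $v$, because $(x+\sigma v)-\sigma v=x\in K$. The tokens before it are unchanged and still refuse $v$. A second application of $F_v$ therefore selects the same token and restores it, so $F_v$ is its own inverse. Cut $\Omega$ into finitely many pieces according to the $k$ signs and the index of the selected token, if any. On each piece, $F_v$ translates the positions by a fixed vector and changes the signs in a fixed way. Being a bijection that preserves volume on each piece, $F_v$ preserves the uniform distribution on $\Omega$. Since the $v_t$ are fixed, the state is uniform before every step.

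\paragraph{Discrepancy Bound.}
So $v_t$ meets $k$ independent uniform tokens, each of which refuses it with probability at most $1/2$. By a union bound, no step fails with probability at least $1-T2^{-k}$. In that case step $t$ adds $\eps_tv_t$ to exactly one position. If $x_j^t$ is the position of token $j$ after $t$ steps, this gives
\[
S_t=\sum_{j=1}^k\big(x_j^t-x_j^0\big)\qquad\text{for all }t\le T.\qedhere
\]
\end{proof}

\section{Online Vector Balancing: Polynomial Bounds}

\subsection{The Cube}\label{sec:cube}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K=[0,2s]^n$. For $x$ uniform in $K$, the $i$th coordinate of $x+\sigma v_t$ leaves $[0,2s]$ with probability $|v_t(i)|/(2s)$. These probabilities sum to at most $1/2$, so $v_t$ is small for $K$. Elements of $K-K$ have $\ell_\infty$-norm at most $2s$. Now apply Lemma~\ref{lem:key} with $k=\lceil\log(T/\delta)\rceil$.
\end{proof}

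\begin{proof}[Proof of Corollary~\ref{cor:iid}]
Condition on the input and apply Theorem~\ref{thm:main} with $s=n$ and $\delta=(nT)^{-c}$. For the deterministic version, average in the other order: some initial state has failure probability at most $\delta$ over the input, and we start from that state.
\end{proof}

\subsection{Euclidean Vectors}\label{sec:l2}

Here we take $K$ to be the region under the graph of the density used in \cite{SV26}, and we repeat the estimate for its translates.

\begin{proof}[Proof of Theorem~\ref{thm:l2}]
Let $\psi(y)=\pi^{-1/2}\sin(y/2)$ on $[0,2\pi]$ and $\psi=0$ elsewhere, so that $\int\psi^2=1$, $\int(\psi')^2=1/4$ and $\int\psi\psi'=0$. The function $g(x)=\prod_{i=1}^n\psi(x(i))$ is Lipschitz and has $\|g\|_{L^2}=1$. For $\|v\|_2\le1$ put $g_v(x)=g(x+v)$. Integrating along the segment from $x$ to $x+v$ and using Minkowski's inequality,
\[
\|g_v-g\|_{L^2}\ \le\ \|\ip{v}{\nabla g}\|_{L^2}\ =\ \tfrac12\|v\|_2\ \le\ \tfrac12 .
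\]
The set $K=\{(x,u)\in\R^{n+1}:0<u<g(x)^2\}$ has volume $1$. For $(x,u)$ uniform in $K$, Cauchy--Schwarz gives
\[
\Pb[(x+v,u)\notin K]=\int(g^2-g_v^2)_+=\frac12\int|g^2-g_v^2|\le\frac12\,\|g-g_v\|_{L^2}\|g+g_v\|_{L^2}\le\frac12 .
\]
The same holds for $-v$, so $(v,0)$ is small for $K$. The first $n$ coordinates of any point of $K$ lie in $[0,2\pi]$. Apply Lemma~\ref{lem:key} to the vectors $(v_t,0)$ with $k=\lceil\log(T/\delta)\rceil$.
\end{proof}

\section{Online Geometric Discrepancy: Polylogarithmic Bounds}\label{sec:geom}

A \emph{dyadic interval of level $j$} is a set $[a2^{-j},(a+1)2^{-j})$ with $a\in\{0,\ldots,2^j-1\}$. Almost surely all points lie in $[0,1)^d$, so we consider only subintervals of $[0,1)$.

\subsection{Upper Bounds}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:interval} and~\ref{thm:tusnady}]
The discrepancy never exceeds $T$, so we may assume $d\le T$. Let $m=\lceil(c+3)\log T\rceil$, let $\mathcal D$ consist of the dyadic intervals of levels $0,\ldots,m$, and call those of level $m$ \emph{cells}. Except with probability $d\binom T22^{-m}\le T^{-c}/2$, there is no $i$ for which two of the points have their $i$th coordinates in the same cell. We apply Theorem~\ref{thm:main} conditionally on points with this property, taking $\delta=T^{-c}/2$ and $k=\lceil\log(T/\delta)\rceil=O(\log T)$.

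For an interval $I$, let $I^\circ$ be the union of the cells contained in $I$. Then $I\setminus I^\circ$ meets at most two cells. Also, $I^\circ$ is a disjoint union of at most $2m$ members of $\mathcal D$. Indeed, either $I^\circ=[0,1)$, or its maximal dyadic subintervals number at most two at each of the levels $1,\ldots,m$.

For slabs, let $v_t$ have the coordinates $\ind_D(z_t(i))$ for $i\in[d]$ and $D\in\mathcal D$. Then $\|v_t\|_1=d(m+1)$. Replacing $I$ by $I^\circ$ removes at most two points from a slab, so with probability at least $1-\delta$ every slab $A$ satisfies
\[
\disc(A)\le 2m\cdot2d(m+1)k+2=O(d\log^3T).
\]

For boxes, let $v_t$ have the coordinates $\ind_{D_1\times\cdots\times D_d}(z_t)$ for $D_1,\ldots,D_d\in\mathcal D$. Then $\|v_t\|_1=(m+1)^d$. Replacing each side $I$ of a box by $I^\circ$ removes at most $2d$ points and leaves a disjoint union of at most $(2m)^d$ such products. So with probability at least $1-\delta$ every box $A$ satisfies
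\[
\disc(A)\le(2m)^d\cdot2(m+1)^dk+2d=O_d(\log^{2d+1}T).\qedhere
\]
\end{proof}

\subsection{Lower Bounds}

This subsection follows \cite[\S4.2 and \S6]{BJSS20} and is not used elsewhere.

\begin{lemma}\label{lem:lower}
Let $T\ge\max\{16,n\}$. Let $v_1,\ldots,v_T\in\R^n$ be i.i.d.\ with $\|v_t\|_2^2=r>0$ and $\E[v_t(i)v_t(j)]=0$ for $i\ne j$. Choose signs in any way such that each $v_t$ is independent of the past $(v_u,\eps_u)_{u<t}$. Then $\max_{t\le T}\|S_t\|_\infty>\sqrt r/8$ with probability at least $3/4$.
\end{lemma}

\begin{proof}
Put $b=\sqrt r/8$. Let $\tau$ be the first time that $\|S_t\|_\infty>b$, with $\tau=T$ if there is none, and let $q$ be the probability that there is none. Condition on a past for which $\tau\ge t$. Then $\E\ip{S_{t-1}}{v_t}^2=\sum_iS_{t-1}(i)^2\,\E[v_t(i)^2]\le b^2r$, and hence
\[
\E\big[\|S_t\|_2^2-\|S_{t-1}\|_2^2\big]\ \ge\ r-2\,\E|\ip{S_{t-1}}{v_t}|\ \ge\ r-2b\sqrt r\ =\ 3r/4 .
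\]
Summing over $t$ yields $\E\|S_\tau\|_2^2\ge\frac34r\,\E[\tau]\ge\frac34rqT$. On the other hand, $\|S_\tau\|_2^2\le2\|S_{\tau-1}\|_2^2+2r\le r(T/32+2)$. Thus $q\le\frac1{24}+\frac8{3T}<\frac14$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:interval} and~\ref{thm:tusnady}]
For $m\ge1$, let $\mathcal H$ consist of the $2^m-1$ Haar functions $\ind_{D'}-\ind_{D''}$, where $D'$ and $D''$ are the left and right halves of a dyadic interval of level less than $m$. They have mean zero and are pairwise orthogonal. At each point of $[0,1)$, exactly $m$ of them equal $\pm1$ and the rest vanish.

For slabs, take $m=\lfloor\log(T/d)\rfloor$ and let $v_t$ have the coordinates $h(z_t(i))$ for $i\in[d]$ and $h\in\mathcal H$. Lemma~\ref{lem:lower} applies with $n=d(2^m-1)\le T$ and $r=dm$. Each coordinate is the difference of the indicators of two slabs, so with probability at least $3/4$ some slab has discrepancy at least $\sqrt{dm}/16$.

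For boxes, take $m=\lfloor(\log T)/d\rfloor$ and let $v_t$ have the coordinates $\prod_ih_i(z_t(i))$ for $h_1,\ldots,h_d\in\mathcal H$. Now $n=(2^m-1)^d\le T$ and $r=m^d$. Each coordinate is a signed sum of the indicators of $2^d$ boxes, so with probability at least $3/4$ some box has discrepancy at least $2^{-d-3}m^{d/2}$.
\end{proof}

\section{Open Problems and Directions}\label{sec:open}

\paragraph{The dependence on $T$.}
Our bound charges every token for the full width of $K$, although token $j$ moves at a given step with probability at most $2^{1-j}$. This is the source of the factor $\log T$, whereas the optimal factor is $\sqrt{\log T}$~\cite{KRR24,AA26}.

\medskip
\noindent\textbf{Question 1.} \emph{Is there an equally short argument by measure-preserving involutions that gives discrepancy $O(\sqrt{\log T})$ for vectors of Euclidean norm at most one?}

\end{document}
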